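# Multi-spin solutions to the star-star equation for arbitrary lens spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove elliptic and hyperbolic star-star relations for every lens space $L(r,k)$ and for spins with any number $n$ of components. In the hyperbolic case, and in the trigonometric case of $S^2\times S^1$, there is one solution for each decomposition $n=n_1+\dots+n_L$. The known solutions of Faddeev–Volkov type correspond to $2=1+1$. The relations follow from transformations between hypergeometric sum/integrals of different dimensions. These express Seiberg duality on $L(r,k)\times S^1$, and Aharony duality on $L(r,k)$ and $S^2\times S^1$, with arbitrary background holonomies and fluxes.

**Keywords:** star-star relation, lens space, hypergeometric sum/integral, gauge/YBE correspondence.

## 1 Introduction

Under the gauge/YBE correspondence [1, 2], the partition function of a quiver gauge theory becomes that of a lattice spin model, and a duality becomes an integrability condition. The gauge group determines the number of components of a spin. The background manifold determines the special function in the Boltzmann weights.

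Catak, Gahramanov and Mullahasanoglu [3] obtained in this way star-star relations for three models with one-component spins, using $U(1)$ theories on $S^3_b$, $S^3_b/\mathbb Z_r=L(r,1)$ and $S^2\times S^1$. Their lens space relation rests on an identity which, as they point out, still required a proof. The $SU(2)$ version was given in [4].

More general solutions are known in two directions. The first is higher rank. The elliptic multi-spin model of Bazhanov and Sergeev [5] satisfies the star-star relation by a theorem of Rains [6], see [7]. Its extension to $L(r,1)\times S^1$ was found by Yamazaki [2] and proved by Kels and Yamazaki [8]. Hyperbolic and trigonometric versions appear in [9, 10].

The second direction is other lens spaces, where the proved integral identities have rank one. For general $L(r,k)$ there are Dimofte's pentagon identity [11] and the hyperbolic beta integral of Sarkissian and Spiridonov [12]. At the elliptic level, Çetin, Gahramanov and Sağlam [13] recently proved the beta integral and the $W(E_7)$ transformation on $L(r,-1)\times S^1$.

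In this paper we remove the restrictions on the rank and on the lens space together.

* We prove the elliptic $SU(n)\leftrightarrow SU(m)$ transformation, and hence the star-star relation, for all ranks and all coprime $r,k$ (Theorem 4). To our knowledge, this was known only for $k\equiv1 \pmod r$ and, in rank one, for $k\equiv-1$.
* We prove the $U(n)\leftrightarrow U(m)$ transformation on every $L(r,k)$ and on $S^2\times S^1$, with no balancing condition on the flavor parameters (Theorem 1).
* From it we obtain a hyperbolic and a trigonometric star-star relation for every group $S(U(n_1)\times\dots\times U(n_L))$ (Theorem 3). The three models of [3] are special cases with $n_1=n_2=1$ and $L=2$.

Theorem 1 is known for $S_b^3$ [14], and for $S^2\times S^1$ without flavor fluxes [15, 16]. We prove it by the factorization method of [11, 15, 16] and Kajihara's transformation [17]. A physical treatment of the duality on Seifert manifolds is given in [18]. The proof of Theorem 4 follows the determinant and density strategy of Rains [6], which was also used in [8]. What allows us to reach general $k$ is a normalization in which all holonomy-dependent phases come from one bilinear form.

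Section 2 states the star-star relation and Section 3 presents its solutions. The two transformation formulas are derived in the appendices.

## 2 Star-star relation

Consider a square lattice with oriented edges and a spin $\sigma$ at each site. Spins have continuous and discrete components, and $\int d\sigma$ includes the sum over the latter. A site has weight $S(\sigma)$. An edge with spectral parameter $\alpha$ has weight $W_\alpha(\sigma,\sigma')$, which need not be symmetric. Our weights satisfy

$$W_\alpha(\sigma,\sigma')\,W_{\eta-\alpha}(\sigma',\sigma)=1, \tag{2.1}$$

where $\eta$ is the crossing parameter. For $\alpha_1+\alpha_2+\alpha_3+\alpha_4=\eta$ we form the two stars

$$
\begin{aligned}
R&=\int d\sigma_0\,S(\sigma_0)\,W_{\alpha_1}(\sigma_0,\sigma_1)W_{\alpha_2}(\sigma_2,\sigma_0)W_{\alpha_3}(\sigma_0,\sigma_3)W_{\alpha_4}(\sigma_4,\sigma_0),\\
R'&=\int d\sigma_0\,S(\sigma_0)\,W_{\alpha_3}(\sigma_1,\sigma_0)W_{\alpha_4}(\sigma_0,\sigma_2)W_{\alpha_1}(\sigma_3,\sigma_0)W_{\alpha_2}(\sigma_0,\sigma_4).
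\end{aligned} \tag{2.2}
$$

The star-star relation is

$$R=\frac{W_{\alpha_1+\alpha_2}(\sigma_2,\sigma_1)\,W_{\alpha_1+\alpha_4}(\sigma_4,\sigma_1)}{W_{\alpha_1+\alpha_4}(\sigma_3,\sigma_2)\,W_{\alpha_1+\alpha_2}(\sigma_3,\sigma_4)}\;R'. \tag{2.3}$$

This is Baxter's integrability condition [19]. The stars serve as face weights of an interaction-round-a-face model, and we refer to [5, 19] for the passage from (2.3) to its Yang–Baxter equation.

## 3 Solutions to the star-star equation

Let $n,m\ge1$ and $N=n+m$. In three dimensions the relevant duality is that of Aharony [20]:

* **theory A** is a $U(n)$ gauge theory with $N$ flavors;
* **theory B** is a $U(m)$ gauge theory with $N$ flavors, $N^2$ mesons and two further singlets.

In four dimensions it is Seiberg duality [21], with gauge groups $SU(n)$ and $SU(m)$ and without the two singlets. The dualities suggest the identities below, but the proofs do not use them.

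### 3.1 Notations

We write $e(t)=e^{2\pi it}$, $\mathbb N=\{0,1,\dots\}$ and $(z;q)_d=\prod_{j=0}^{d-1}(1-zq^j)$. A continuous and a discrete variable are combined into $x=(u,y)\in V=\mathbb C\times\mathbb Z$. Holomorphy always refers to $u$.

For $L(r,k)$, take $r\ge1$, $\gcd(r,k)=1$ and $\operatorname{Re}\omega_1,\operatorname{Re}\omega_2>0$. Fix an integer $\kappa$ such that $(1-\kappa k)/r$ is an odd integer. For even $k$ any inverse of $k$ modulo $r$ will do, and for odd $k$ the parity can be changed by $\kappa\to\kappa+r$. For $S^2\times S^1$, take $q=e(\tau)$ with $\operatorname{Im}\tau>0$. We define three periods, a bilinear form and a *height* $h$:

| | $L(r,k)$ | $S^2\times S^1$ |
|---|---|---|
| $\varpi_0$ | $(0,r)$ | $(1,0)$ |
| $\varpi_1$ | $(\omega_1,k)$ | $(\tau/2,1)$ |
| $\varpi_2$ | $(\omega_2,-1)$ | $(\tau/2,-1)$ |
| $\langle x,x'\rangle$ | $\frac1r\big(\frac{uu'}{\omega_1\omega_2}+\kappa yy'\big)$ | $uy'+u'y-yy'$ |
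| $h(x)$ | $\operatorname{Re}u/\operatorname{Re}(\omega_1+\omega_2)$ | $\operatorname{Im}u/\operatorname{Im}\tau$ |

The same formulas are used for half-integer $y$. In both columns $\langle\varpi_0,V\rangle\subset\mathbb Z$ and $\langle\varpi_1,\varpi_2\rangle$ is an odd integer. For $\nu=1,2$ put

$$\eta=\varpi_1+\varpi_2,\qquad Q(x)=\langle x,x-\eta\rangle,\qquad X_\nu(x)=e(\langle x,\varpi_\nu\rangle),\qquad p_\nu=X_\nu(-\eta).$$

Then $h(\eta)=1$. The character $X_1$ identifies $V/(\mathbb Z\varpi_0+\mathbb Z\varpi_2)$ with $\mathbb C^*$, and likewise with $1\leftrightarrow2$.

**Hyperbolic and trigonometric gamma functions.** Let

$$\gamma(x)=\frac{(p_2X_2(x);p_2)_\infty}{(X_1(x);p_1^{-1})_\infty}. \tag{3.1}$$

For $S^2\times S^1$ this is $(q^{1+y/2}e(-u);q)_\infty/(q^{y/2}e(u);q)_\infty$. For $L(r,k)$ with $\operatorname{Im}(\omega_1/\omega_2)>0$ it is the function $\gamma_M$ of [11, 12], the integers $(k,r,p)$ of [12] being our $(r,k,\kappa)$. It continues to all $\omega_1,\omega_2$ with positive real parts by the formula

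$$\gamma(u,y)=\prod_{\substack{0\le i,j<r\\ j-ki\equiv y\ (\mathrm{mod}\ r)}}\gamma_F\Big(\frac{u+i\omega_1+j\omega_2}{r}\Big), \tag{3.2}$$

where $\gamma_F$ is Faddeev's function, the case $r=1$.

We use the following properties. They are elementary for $S^2\times S^1$, and for $L(r,k)$ they are given, together with (3.2), in [12, §2]:

$$\gamma(x+\varpi_0)=\gamma(x),\qquad \gamma(x+\varpi_\nu)=(1-X_\nu(x))\gamma(x),\qquad \gamma(x)\gamma(\eta-x)=c^{-2}e\big(\tfrac12Q(x)\big). \tag{3.3}$$

Here $c$ does not depend on $x$, and $c=1$ for $S^2\times S^1$. Put $P=\mathbb N\varpi_1+\mathbb N\varpi_2$. Modulo $\varpi_0$, the poles of $\gamma$ form the set $-P$ and its zeros form the set $\eta+P$. The pole at $0$ is simple.

For bounded $h(x)$, the trigonometric $\gamma$ tends to $1$ as $y\to+\infty$. The lens function tends to $1$ exponentially fast as $\operatorname{Im}u\to+\infty$, locally uniformly in $\omega_1,\omega_2$. This follows from (3.2) and the standard estimate for $\gamma_F$ [22].

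The normalized gamma function and its period group are

$$\Gamma(x)=c\,e\big(-\tfrac14Q(x)\big)\gamma(x),\qquad \Lambda=\mathbb Z\varpi_0. \tag{3.4}$$

For $L(r,k)$ we fix the sign of $c$ as in [12], so that $\Gamma(u,0)$ has residue $r\sqrt{\omega_1\omega_2}/2\pi$ at $u=0$. For $r=1$ and $\kappa=0$ one has $\Gamma=\gamma^{(2)}(u;\omega_1,\omega_2)$. In hyperbolic integrals we rescale so that $\omega_1\omega_2=1$.

**Elliptic gamma function.** For $L(r,k)\times S^1$ we add a period $\varpi_3=(i\beta,0)$ with $\beta>0$, and replace (3.4) by

$$\Gamma(x)=c\,e\big(-\tfrac14Q(x)\big)\gamma(x)\prod_{l=1}^\infty\frac{\gamma(x+l\varpi_3)}{\gamma(\eta-x+l\varpi_3)},\qquad\Lambda=\mathbb Z\varpi_0+\mathbb Z\varpi_3. \tag{3.5}$$

The product converges by the estimate above.

To compare with the literature, apply Narukawa's product formula [23] to each factor of (3.2). Up to the exponential of a cubic polynomial in $u$, the function (3.5) is then the product, over the same pairs $(i,j)$, of the ordinary elliptic gamma functions $\Gamma_e(e^{-2\pi u/\beta}\mathsf p^i\mathsf q^j;\mathsf p^r,\mathsf q^r)$. Here $\mathsf p=e^{-2\pi\omega_1/\beta}$ and $\mathsf q=e^{-2\pi\omega_2/\beta}$. Thus $k=1$ and $k=-1$ give the functions of [8] and [13], up to normalization and the sign convention for $y$. The proofs use only (3.5).

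**Common properties.** In all three cases the poles of $\Gamma$ are $-P+\Lambda$ and its zeros are $\eta+P+\Lambda$. From (3.3),

$$\Gamma(x)\Gamma(\eta-x)=1,\qquad \Gamma(x+\varpi_\nu)=\theta_\nu(x)\Gamma(x), \tag{3.6}$$

$$\theta_\nu(x)=\pm2\sin\pi\langle x,\varpi_\nu\rangle\prod_{l\ge1}\big(1-\hat q_\nu^{\,l}X_\nu(x)\big)\big(1-\hat q_\nu^{\,l}X_\nu(-x)\big).$$

The sign is $i^{\langle\varpi_1,\varpi_2\rangle-1}$ for both values of $\nu$. The nome is $\hat q_\nu=X_\nu(\varpi_3)$ in the elliptic case and $\hat q_\nu=0$ otherwise. The functions $\theta_\nu$ are odd, and $\theta_1(x+\varpi_2)=-\theta_1(x)$. Hence

$$\frac1{\Gamma(x)\Gamma(-x)}=\frac{\Gamma(x+\eta)}{\Gamma(x)}=-\theta_1(x)\theta_2(x). \tag{3.7}$$

**Sum/integrals.** Let $\rho$ be the residue of $\Gamma(u,0)$ at $u=0$. By $\int dx$ we mean $\sum_y\int du/(2\pi i\rho)$ over a level set of $h$ in $V/\Lambda$, oriented with lower heights on the left. In the hyperbolic and trigonometric cases this is, respectively,

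$$\sum_{y=0}^{r-1}\int\frac{du}{ir\sqrt{\omega_1\omega_2}},\qquad \sum_{y\in\mathbb Z}\oint\frac{d\zeta}{2\pi i\zeta}\quad(\zeta=e(u)).$$

Residues are always divided by $\rho$, so that $\Gamma$ has residue $1$ at $0$.

For a tuple of elements of $V$, bars $|\cdot|$ denote the sum of its entries. For $a,b\in V^N$ and $x\in V^n$ set

$$D_n(x;a,b)=\frac1{n!}\,\frac{\prod_{i=1}^n\prod_{j=1}^N\Gamma(a_j+x_i)\Gamma(b_j-x_i)}{\prod_{i\ne j}\Gamma(x_i-x_j)},\qquad M(a,b)=\prod_{i,j=1}^N\Gamma(a_i+b_j).$$

The dual parameters are

$$\tilde a_j=-a_j,\qquad \tilde b_j=\eta-b_j .$$

All variables of a multiple integral lie on one level of $h$. In $\int_{|x|=Z}$ this level is $h(Z)/n$, and we integrate over $n-1$ of the variables. An integral is *admissible* if all the arguments $a_j+x_i$ and $b_j-x_i$ have positive height on the contour.

### 3.2 Solutions via $L(r,k)$ and $S^2\times S^1$ supersymmetric partition functions

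In this subsection $\Gamma$ is given by (3.4). The equality of the partition functions of theories A and B takes the following form.

**Theorem 1.** *Let $a,b\in V^N$ and $\delta=|a|+|b|-m\eta$. Let $\mu_\pm\in V$ satisfy $\mu_++\mu_-=\eta-\delta$, and put $\lambda=\frac12(\mu_+-\mu_-)$. Suppose that $h(\mu_\pm)$ and all $h(a_i+b_j)$ lie in $(0,1)$. Then, on admissible contours,*

$$\int e(\langle |x|,\lambda\rangle)D_n(x;a,b)\,dx=e\big(\langle\lambda,\tfrac12\delta-|a|\rangle\big)\,\Gamma(\mu_+)\Gamma(\mu_-)\,M(a,b)\int e(\langle |z|,\lambda\rangle)D_m(z;\tilde a,\tilde b)\,dz. \tag{3.8}$$

*Both integrands are $\Lambda$-periodic and decay exponentially in every variable.*

The proof is in Appendix A.

The factors $\Gamma(\mu_\pm)$ have no place in a star-star relation. We remove them by multiplying several copies of (3.8) so that they telescope. For a tuple $x=(x^1,\dots,x^L)$ divided into $L$ blocks, write $\bar x=(|x^1|,\dots,|x^L|)\in V^L$. On $V^L$ define the antisymmetric form

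$$\Omega(\xi,\xi')=\tfrac12\sum_{l>l'}\big(\langle\xi_l,\xi'_{l'}\rangle-\langle\xi_{l'},\xi'_l\rangle\big).$$

For $L\le2$ it vanishes on vectors with zero sum.

**Corollary 2.** *For $l=1,\dots,L$ let $n_l,m_l\ge1$, $a^l,b^l\in V^{n_l+m_l}$ and $\delta_l=|a^l|+|b^l|-m_l\eta$. Suppose that $\sum_l\delta_l=0$ and that $-\frac12<h(\delta_1+\dots+\delta_l)<\frac12$ for every $l$. Then, for every $Z\in V$ for which both sides are admissible,*

$$\int_{|x|=Z}e(\Omega(\bar x,\delta))\prod_lD_{n_l}(x^l;a^l,b^l)=\prod_lM(a^l,b^l)\int_{|z|=Z+|a|}e(\Omega(\bar z-\bar a,\delta))\prod_lD_{m_l}(z^l;\tilde a^l,\tilde b^l). \tag{3.9}$$

*Proof.* Take $\mu\in V$ with $h(\mu)=\frac12$ and put

$$\mu_+^l=\mu+\delta_1+\dots+\delta_{l-1},\qquad \mu_-^l=\eta-\mu_+^{l+1}.$$

Each block satisfies the hypotheses of Theorem 1. Since $\mu_+^{L+1}=\mu_+^1$, the reflection formula gives $\prod_l\Gamma(\mu_+^l)\Gamma(\mu_-^l)=1$. Moreover

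$$\lambda_l=\mu-\tfrac12\eta+\tfrac12\Big(\sum_{l'<l}\delta_{l'}-\sum_{l'>l}\delta_{l'}\Big),\qquad\text{so}\qquad\sum_l\langle\xi_l,\lambda_l\rangle=\langle|\xi|,\mu-\tfrac12\eta\rangle+\Omega(\xi,\delta).$$

Multiply the $L$ identities (3.8) and use $\Omega(\delta,\delta)=0$. If $E(Z)$ is the difference of the two sides of (3.9), the result is

$$\int e(\langle Z,\mu-\tfrac12\eta\rangle)\,E(Z)\,dZ=0 .$$

The integrand is continuous and integrable, by the exponential decay in Theorem 1. We may add to $\mu$ any $\mu'$ of height zero. The functions $e(\langle\cdot,\mu'\rangle)$ are all the characters of the group $\{h=0\}/\Lambda$, which is $\mathbb R\times\mathbb Z_r$ or $S^1\times\mathbb Z$. (In the first case this uses $\gcd(\kappa,r)=1$.) Uniqueness of the Fourier transform gives $E=0$. ∎

Now fix a decomposition $n=n_1+\dots+n_L$ with $n\geq 2$. A spin is a tuple $\sigma=(x^1,\dots,x^L)$, with $x^l\in V^{n_l}$, whose entries have height zero and total sum zero. Put $\int d\sigma=\int_{|x|=0}$. The Boltzmann weights are

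$$S(\sigma)=\prod_{l=1}^L\frac1{n_l!}\prod_{i\ne j}\frac1{\Gamma(x^l_i-x^l_j)},\qquad W_\alpha(\sigma,\sigma')=e(\Omega(\bar\sigma',\bar\sigma))\prod_{l=1}^L\prod_{i,j=1}^{n_l}\Gamma(\alpha+x^l_i-x'^{\,l}_j). \tag{3.10}$$

They satisfy (2.1) by (3.6). The spectral parameter $\alpha\in V$ also has a discrete part. This is needed because $\eta=(\omega_1+\omega_2,k-1)$ on $L(r,k)$.

**Theorem 3.** *For every $L(r,k)$, for $S^2\times S^1$, and for every decomposition of $n$, the weights (3.10) satisfy the star-star relation (2.3) whenever $\alpha_i\in V$, $h(\alpha_i)>0$ and $\sum_i\alpha_i=\eta$.*

*Proof.* In (3.9) take $m_l=n_l$, $Z=0$ and

$$a^l=(\alpha_1-\sigma_1^l,\ \alpha_3-\sigma_3^l),\qquad b^l=(\alpha_2+\sigma_2^l,\ \alpha_4+\sigma_4^l).$$

Then $\delta=\bar\sigma_2+\bar\sigma_4-\bar\sigma_1-\bar\sigma_3$ has zero sum, and its entries have height zero. With $x=\sigma_0$ the left side is $R$.

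On the right put $z=\alpha_1+\alpha_3-\sigma_0$. The arguments in the numerator become

$$\alpha_3+\sigma_1-\sigma_0,\qquad\alpha_1+\sigma_3-\sigma_0,\qquad\alpha_4+\sigma_0-\sigma_2,\qquad\alpha_2+\sigma_0-\sigma_4,$$

so both sides are admissible. Also

$$\Omega(\bar z-\bar a,\delta)=-\Omega(\bar\sigma_0,\delta)+\Omega(\bar\sigma_1+\bar\sigma_3,\bar\sigma_2+\bar\sigma_4).$$

The first term completes the integral to $R'$. The second combines with $\prod_lM(a^l,b^l)$ to give

$$W_{\alpha_1+\alpha_2}(\sigma_2,\sigma_1)\,W_{\alpha_1+\alpha_4}(\sigma_4,\sigma_1)\,W_{\alpha_2+\alpha_3}(\sigma_2,\sigma_3)\,W_{\alpha_3+\alpha_4}(\sigma_4,\sigma_3).$$

Applying (2.1) to the last two factors gives (2.3). ∎

### 3.3 Solutions of Faddeev–Volkov type

For $2=1+1$ a spin is $\sigma=(x,-x)$, and (3.10) reduces to

$$S=1,\qquad W_\alpha=\Gamma(\alpha+x-x')\,\Gamma(\alpha-x+x').$$

For $r=1$, for $k=1$ and for $S^2\times S^1$ these are, up to normalization, the three models of [3]; see also [24].

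The eight-parameter transformations of [3] follow as well. Let $a,b\in V^4$ with $|a|+|b|=2\eta$, and put $s=\frac12(\eta-a_1-a_2-b_1-b_2)$. Define $(a_i',b_i')=(a_i+s,b_i+s)$ for $i=1,2$ and $(a_i',b_i')=(a_i-s,b_i-s)$ for $i=3,4$. If all $a_i,b_i,a_i',b_i'$ have positive height, then on the level $h=0$

$$\int\prod_{i=1}^4\Gamma(a_i-x)\Gamma(b_i+x)\,dx=\prod_{i,j=1}^2\Gamma(a_i+b_j)\prod_{i,j=3}^4\Gamma(a_i+b_j)\int_{z\in V+s}\prod_{i=1}^4\Gamma(a'_i-z)\Gamma(b'_i+z)\,dz. \tag{3.11}$$

To see this, apply (3.9) with $Z=0$ and the blocks

$$a^1=(b_1,b_2),\quad b^1=(a_1,a_2),\quad a^2=(a_3,a_4),\quad b^2=(b_3,b_4),$$

and substitute $z^1=b_1+b_2+s+z$, $z^2=a_3+a_4-s-z$. This proves (3.11) when all heights are near $\frac14$. The general case follows by analytic continuation, since both integrals converge by Step 1 of Appendix A.

Formula (3.11) differs in some details from the formulas printed in [3]. The holonomy runs over all of $\mathbb Z_r$. The discrete part of $z$ is half-integral whenever that of $s$ is. In the trigonometric case the $q$-Pochhammer symbols are multiplied, up to a constant, by $\zeta^{-4y}e(\frac12\langle x,|a|-|b|\rangle)$ with $\zeta=e(u)$.

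### 3.4 Solution via $L(r,k)\times S^1$ supersymmetric partition function

Now let $\Gamma$ be the elliptic function (3.5).

**Theorem 4.** *Let $r,k$ be coprime, let $n,m\ge1$, and let $a,b\in V^{n+m}$ satisfy $|a|+|b|=m\eta$. For every $Z\in V$ for which both sides are admissible,*

$$\int_{|x|=Z}D_n(x;a,b)=M(a,b)\int_{|z|=Z+|a|}D_m(z;\tilde a,\tilde b). \tag{3.12}$$

*Consequently the elliptic weights*

$$S(\sigma)=\frac1{n!}\prod_{i\ne j}\frac1{\Gamma(x_i-x_j)},\qquad W_\alpha(\sigma,\sigma')=\prod_{i,j=1}^n\Gamma(\alpha+x_i-x_j')$$

*satisfy the star-star relation (2.3) whenever $\alpha_i\in V$, $h(\alpha_i)>0$ and $\sum_i\alpha_i=\eta$.*

Identity (3.12) is proved in Appendix B. It has the form of (3.9) with $L=1$, so the substitution in the proof of Theorem 3 gives the second statement.

The case $n=2$, $m=1$, $Z=0$ is the elliptic beta integral for an arbitrary lens space. For $\sum_{j=1}^6a_j=\eta$ and $h(a_j)>0$ it reads

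$$\frac12\int\frac{\prod_{j=1}^6\Gamma(a_j+x)\Gamma(a_j-x)}{\Gamma(2x)\Gamma(-2x)}\,dx=\prod_{i<j}\Gamma(a_i+a_j).$$

The same case of (3.9) reproduces the hyperbolic beta integral of [12], which was proved there by a different method.

## 4 Conclusions

We have proved star-star relations of arbitrary rank on $L(r,k)\times S^1$, $L(r,k)$ and $S^2\times S^1$. In three dimensions the family (3.10) contains both the multi-spin models of Bazhanov–Sergeev type and the models of Faddeev–Volkov type.

The weights are complex in general, and we have not studied their positivity or the thermodynamic limit. For the decomposition $n=1+\dots+1$ we expect a relation with $n$-layer versions of the three-dimensional lattice models of [25]. It would also be interesting to find the discrete spin models which the elliptic solution produces at roots of unity when $k\not\equiv\pm1 \pmod r$.

## A Derivation of the transformation (3.8)

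**Step 1: a determinant.** By (3.4) and (3.6), for single elements $a,b,x\in V$,

$$\Gamma(a+x)\Gamma(b-x)=e\big(\tfrac14\langle\eta-a-b,\,2x+a-b\rangle\big)\frac{\gamma(a+x)}{\gamma(\eta-b+x)}. \tag{A.1}$$

Put $2\xi=N\eta-|a|-|b|=(n-1)\eta+\mu_++\mu_-$ and

$$v(x)=e(-\langle x,\xi\rangle)\prod_j\Gamma(a_j+x)\Gamma(b_j-x)=\mathrm{const}\cdot\prod_j\frac{\gamma(a_j+x)}{\gamma(\eta-b_j+x)}.$$

This function is $\Lambda$-periodic. By (3.7), and since $\lambda+\xi-\frac{n-1}2\eta=\mu_+$,

$$e(\langle|x|,\lambda\rangle)D_n(x;a,b)=\frac1{n!}\prod_{\nu=1,2}\prod_{i<j}\big(X_\nu(x_i)-X_\nu(x_j)\big)\prod_ie(\langle x_i,\mu_+\rangle)\,v(x_i). \tag{A.2}$$

Let $T(x)=\frac{2\pi}r\operatorname{Re}(\omega_1+\omega_2)\operatorname{Im}u$ in the hyperbolic case, and $T(x)=2\pi y\operatorname{Im}\tau$ in the trigonometric case. Then $e(\langle x,x'\rangle)$ has modulus $\exp(-T(x)h(x')-T(x')h(x))$.

For bounded height, $v$ tends to a constant as $T\to+\infty$. By (3.3), $v\sim\mathrm{const}\cdot e(-2\langle x,\xi\rangle)$ as $T\to-\infty$. Hence the integral

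$$F(\mu)=\int e(\langle x,\mu\rangle)\,v(x)\,dx$$

has an exponentially decaying integrand in the strip $0<h(\mu)<2h(\xi)$. Expanding the two Vandermonde determinants in (A.2), we find that the left side of (3.8) is

$$I_n=\det_{0\le i,j<n}F(\mu_++i\varpi_1+j\varpi_2). \tag{A.3}$$

All the arguments lie in the strip, because $h(\mu_\pm)>0$. The same applies to the dual integral $\tilde I_m$, with $\tilde\mu_\pm=\eta-\mu_\mp$. This proves the last sentence of the theorem.

For fixed discrete data, both sides of (3.8) are holomorphic on a connected domain of the continuous parameters. In the hyperbolic case these include $\omega_1=1/\omega_2$. It therefore suffices to take $\omega_1$ on the unit circle with $0<\arg\omega_1<\pi/2$. In both cases we then have

$$h(\varpi_1)=h(\varpi_2)=\tfrac12,\qquad |p_1|>1>|p_2| .$$

We may also assume that $a_i-a_j\notin\mathbb Z\varpi_1+\mathbb Z\varpi_2+\Lambda$ for $i\neq j$.

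**Step 2: factorization.** Let $v_j$ be the residue of $v$ at $-a_j$. We claim that

$$F(\mu)=\sum_{j=1}^Nv_j\,e(-\langle a_j,\mu\rangle)\,\phi_{1,j}(X_1(-\mu))\,\phi_{2,j}(X_2(-\mu)), \tag{A.4}$$

$$\phi_{\nu,j}(t)=\sum_{d\ge0}t^d\prod_{l=1}^N\frac{(X_\nu(-a_j-b_l);p_\nu)_d}{(p_\nu X_\nu(a_l-a_j);p_\nu)_d}.$$

These are ${}_N\phi_{N-1}$ series in base $p_2$ or $p_1^{-1}$. They converge for small $t$. By their difference equation they continue meromorphically to all $t\in\mathbb C$, jointly in the parameters.

From (3.3),

$$\frac{v(x-\varpi_\nu)}{v(x)}=\prod_l\frac{1-X_\nu(x-b_l)}{1-p_\nu X_\nu(x+a_l)}. \tag{A.5}$$

The poles below the contour are the simple poles $-a_j-d_1\varpi_1-d_2\varpi_2$ with $d_1,d_2\in\mathbb N$. By (A.5), their residues are the terms of (A.4).

Choose the height $h_0$ of the contour so that $h_0+h(a_l)\notin\frac12\mathbb Z$ for all $l$. The kernel of $X_\nu$ has heights in $\frac12\mathbb Z$. So on the levels $h_0+\frac12\mathbb Z$ the numbers $p_\nu X_\nu(x+a_l)$ stay a fixed distance away from $1$, and (A.5) is bounded there by a constant $K_0$. After the shift $x\to x-J\eta$, the integrand of $F$ is therefore bounded by its original modulus times

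$$\big(K_0^2\,|X_1(-\mu)X_2(-\mu)|\big)^J .$$

Both $X_\nu(-\mu)$ tend to zero as $T(\mu)\to-\infty$ in the strip. Letting $J\to\infty$ proves (A.4) for all sufficiently negative $T(\mu)$. In the hyperbolic case every component of the strip contains such points, and the claim follows by analytic continuation.

In the trigonometric case this covers only sufficiently negative discrete parts of $\mu$. To reach the others, consider

$$U(x)=v(x)\prod_l(1-X_1(x-b_l)).$$

It has no poles between the heights $h_0$ and $h_0+\frac12$, and $U(x+\varpi_1)=v(x)\prod_l(1-X_1(x+a_l))$ by (A.5). Shifting the contour by $\varpi_1$ gives

$$\prod_l\big(1-X_1(-b_l)\mathsf E\big)F(\mu)=X_1(\mu)\prod_l\big(1-X_1(a_l)\mathsf E\big)F(\mu),\qquad \mathsf EF(\mu)=F(\mu+\varpi_1),$$

for $0<h(\mu)<2h(\xi)-N/2$. This range is nonempty when the $h(a_i+b_j)$ are small.

Each summand of (A.4) satisfies the same equation, as one sees by comparing powers of $X_1(-\mu)$. The coefficient of $\mathsf E^N$ is not identically zero, and $\mathsf E$ raises the discrete part of $\mu$ by one. Induction and analytic continuation in $\mu$ give (A.4) on every component of the strip. Continuation in $a,b$ then removes the smallness assumption.

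**Step 3: Kajihara's transformation.** For $A\in(\mathbb C^*)^n$, $C\in(\mathbb C^*)^m$ and $B\in(\mathbb C^*)^N$ define

$$K_p(A,C,B;t)=\sum_{d\in\mathbb N^n}t^{d_1+\dots+d_n}\prod_{i<j}\frac{A_ip^{d_i}-A_jp^{d_j}}{A_i-A_j}\prod_{i=1}^n\frac{\prod_{j=1}^N(A_iB_j;p)_{d_i}}{\prod_{j=1}^n(pA_i/A_j;p)_{d_i}\prod_{l=1}^m(pA_iC_l;p)_{d_i}}.$$

For $|p|<1$, Kajihara's Euler transformation [17], with his parameter $c$ set equal to the base, states that

$$K_p(A,C,B;t)=\frac{(t';p)_\infty}{(t;p)_\infty}\,K_p(C,A,p/B;t'),\qquad t'=\frac{t\prod A_i\prod B_j}{p^m\prod C_l}. \tag{A.6}$$

Each coefficient of this power series identity is a rational identity in $p$. By the $q$-binomial theorem, (A.6) therefore also holds for $|p|>1$, with the prefactor replaced by $(t/p;p^{-1})_\infty/(t'/p;p^{-1})_\infty$.

Insert (A.4) into (A.3) and apply the Cauchy–Binet formula. The result is a sum over the $n$-element subsets $I\subset\{1,\dots,N\}$. Each term contains the two minors

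$$\det_{0\le i<n,\ j\in I}\big[X_\nu(-a_j)^i\,\phi_{\nu,j}(p_\nu^it_\nu)\big],\qquad t_\nu=X_\nu(-\mu_+).$$

Expanding the series shows that such a minor is the Vandermonde determinant of $A$ times $K^{(\nu)}_I=K_{p_\nu}(A,C,B;t_\nu)$, where

$$A=(X_\nu(-a_j))_{j\in I},\qquad C=(X_\nu(a_l))_{l\notin I},\qquad B_j=X_\nu(-b_j).$$

This also continues $K_p$, and with it (A.6), meromorphically in $t$.

By (A.2), the two Vandermonde determinants and the factors $v_je(-\langle a_j,\mu_+\rangle)$ combine into the residue of $n!\,e(\langle|x|,\lambda\rangle)D_n$ at $x=(-a_j)_{j\in I}$. Hence

$$I_n=\sum_IG_I\,K_I^{(1)}K_I^{(2)},\qquad G_I=\prod_{j\in I}\Big[e(-\langle a_j,\lambda\rangle)\prod_{l\notin I}\Gamma(a_l-a_j)\prod_{l=1}^N\Gamma(a_j+b_l)\Big].$$

We compare the term $I$ with the term of $\tilde I_m$ labelled by the complement $I^c$. The reflection formula gives

$$G_I=e(-\langle|a|,\lambda\rangle)\,M(a,b)\,\tilde G_{I^c}.$$

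Passing to the dual parameters exchanges $A$ with $C$ and replaces $B$ by $p_\nu/B$. Also $t'_\nu=X_\nu(\mu_--\eta)=X_\nu(-\tilde\mu_+)$. So (A.6) turns $K_I^{(\nu)}$ into $\tilde K^{(\nu)}_{I^c}$. The two prefactors do not depend on $I$, and by (3.1) and (A.1) their product is

$$\frac{\gamma(\mu_-)}{\gamma(\eta-\mu_+)}=e\big(\tfrac12\langle\delta,\lambda\rangle\big)\Gamma(\mu_+)\Gamma(\mu_-).$$

Summing over $I$ proves (3.8). ∎

## B Derivation of the transformation (3.12)

**Step 1: periodicity.** Let $\chi(x)=(-1)^{\kappa y}$. By (3.3) and (3.5) there are constants $c_0,c_3$ such that

$$\Gamma(x+\varpi_0)=c_0\,\chi(x)\Gamma(x),\qquad\Gamma(x+\varpi_3)=c_3\,e\big(-\tfrac12\langle x,x-\eta+\varpi_3\rangle\big)\Gamma(x). \tag{B.1}$$

Write $D_n$ as a product of the ratios $\Gamma(a_j+x_i)/\Gamma(\eta-b_j+x_i)$ and $\Gamma(\eta+x_i-x_j)/\Gamma(x_i-x_j)$. The balancing condition says that $\sum_j(\eta-a_j-b_j)=n\eta$. Put

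$$g=\tfrac12\sum_j\big(Q(b_j)-Q(a_j)\big).$$

Under $x_i\to x_i+\varpi_3$, the ratios of the first kind give the factor $e(n\langle\eta,x_i+\frac12\varpi_3\rangle+g)$. Those of the second kind give $e(-\langle\eta,nx_i-|x|+\frac{n-1}2\varpi_3\rangle)$. So $D_n$ is multiplied by $e(\langle\eta,|x|+\frac12\varpi_3\rangle+g)$. Under $x_i\to x_i+\varpi_0$ it is multiplied by $\chi(\eta)^{2n-1}=\chi(\eta)$. Neither multiplier depends on $i$, so the integrals in (3.12) are well defined.

**Step 2: removing the constraint.** A *test function* for $(a,b)$ is an entire function $f$ on $V$ with

$$f(Z+\varpi_0)=\chi(\eta)f(Z),\qquad f(Z+\varpi_3)=e\big(-\langle\eta,Z+\tfrac12\varpi_3\rangle-g\big)f(Z).$$

Then $f(|x|)D_n$ is a function on $(V/\Lambda)^n$. Every test function has the form $f_0(Z)\,e(-gu/(i\beta))$, where $f_0$ is a test function for $g=0$. When the parameters vary we keep $f_0$ fixed. Since $\tilde g=g-\langle\eta,|a|\rangle$, the function $f(Z-|a|)$ is a test function for $(\tilde a,\tilde b)$.

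Call $(a,b)$ *regular* if no $a_i+b_j$ is a pole or a zero of $\Gamma$. For regular parameters a level set of $h$ can be deformed into a contour $\mathcal C$ with all points of $-a_j-P$ on its left and all points of $b_j+P$ on its right. There is a similar contour $\tilde{\mathcal C}$ for the dual parameters. We shall prove that for all regular balanced $(a,b)$ and all test functions

$$\int_{\mathcal C^n}f(|x|)\,D_n(x;a,b)\,dx=M(a,b)\int_{\tilde{\mathcal C}^m}f(|z|-|a|)\,D_m(z;\tilde a,\tilde b)\,dz. \tag{B.2}$$

The factors (3.7) are entire, so both sides are holomorphic on the regular set. The statement (B.2) is unchanged by permutations of $a$, by permutations of $b$, and by the exchange $(n,a,b)\leftrightarrow(m,\tilde a,\tilde b)$.

Until the end of Step 6 we take $\omega_1,\omega_2>0$ with irrational ratio. We write $d_j=a_j+b_j$.

**Step 3: all $d_j$ equal to $\varpi_1$ or $\varpi_2$.** Balancing forces each value to occur $m$ times, so $n=m$. Write $a=(a',a'')$ and $b=(\varpi_2-a',\varpi_1-a'')$. By (3.6), the one-variable factors of the two integrands are

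$$\prod_j\frac1{\theta_1(x+a_j')\,\theta_2(x+a_j'')}\qquad\text{and}\qquad\prod_j\frac1{\theta_1(z-a_j'')\,\theta_2(z-a_j')}.$$

Let $\Delta_\nu(x)=\prod_{i<j}\theta_\nu(x_i-x_j)$. The factors of $M$ which mix $a'$ with $a''$ cancel by reflection. Using $\Gamma(\varpi_1)\Gamma(\varpi_2)=1$ and $\Gamma(\varpi_2+x)\Gamma(\varpi_2-x)=\theta_2(x)/\theta_1(x)$, we get

$$M(a,b)=\frac{\Delta_2(a')\Delta_1(a'')}{\Delta_1(a')\Delta_2(a'')}. \tag{B.3}$$

Each $\theta_\nu$ is a constant times the odd Jacobi theta function of $\langle x,\varpi_\nu\rangle$. For generic $t\in V$ put $\psi_\nu(x)=\theta_\nu(t+x)/(\theta_\nu(t)\theta_\nu(x))$. The Frobenius determinant formula (see [6, §4]) reads

$$\det\psi_\nu(x_i+w_j)=\frac{\theta_\nu(t+|x|+|w|)}{\theta_\nu(t)}\,\frac{\Delta_\nu(x)\Delta_\nu(w)}{\prod_{i,j}\theta_\nu(x_i+w_j)}.$$

For $|x|=Z$ and $|z|=Z+|a|$, this formula and (3.7) give

$$
\begin{aligned}
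\det\psi_1(x_i+a_j')\,\det\psi_2(x_i+a_j'')&=H\,\Delta_1(a')\Delta_2(a'')\,D_n(x;a,b),\\
\det\psi_1(z_i-a_j'')\,\det\psi_2(z_i-a_j')&=H\,\Delta_1(a'')\Delta_2(a')\,D_n(z;\tilde a,\tilde b),
\end{aligned} \tag{B.4}
$$

with the same factor in both lines,

$$H=(-1)^{n(n-1)/2}\,n!\,\frac{\theta_1(t+Z+|a'|)\,\theta_2(t+Z+|a''|)}{\theta_1(t)\,\theta_2(t)} .$$

Take $h(Z)=0$ and all $h(a_j)$ equal to one small $\epsilon>0$. The levels $h(x_i)=0$ and $h(z_i)=2\epsilon$ are then admissible.

Expand the left sides of (B.4) over pairs of permutations $(\pi',\pi'')$. A shift by an element of $\Lambda$ multiplies $\psi_\nu$ by a constant, so each term is well defined on the domain of integration. The translation

$$z_i=x_i+a'_{\pi'(i)}+a''_{\pi''(i)}$$

maps the first domain onto the second. It turns $\prod_i\psi_1(x_i+a'_{\pi'(i)})\psi_2(x_i+a''_{\pi''(i)})$ into $\prod_i\psi_1(z_i-a''_{\pi''(i)})\psi_2(z_i-a'_{\pi'(i)})$, and the two terms carry the same sign.

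So the two lines of (B.4) have equal integrals. By (B.3) this is (3.12). Multiplying by $f(Z)$ and integrating over $Z$ gives (B.2). Analytic continuation extends it to all regular $a',a''$.

**Step 4: removing a flavor.** Let $(a,b)$ be regular and balanced, with ranks $(n,m)$. Choose $w\in V$ such that all $\Gamma(a_j-w)$ and $\Gamma(b_j+w)$ are finite and nonzero. For small $\varepsilon\neq0$, adjoin $a_0=w+(\varepsilon,0)$ and $b_0=-w$, and replace $b_1$ by $b_1-(\varepsilon,0)$. The enlarged configuration is regular and balanced, with ranks $(n+1,m)$. We claim that (B.2) for the enlarged configurations implies (B.2) for $(a,b)$.

Divide the enlarged identity by

$$\Gamma(a_0+b_0)\prod_{j=1}^N\Gamma(a_j+b_0)\Gamma(a_0+b_j) \tag{B.5}$$

and let $\varepsilon\to0$.

On the left, the only pinch is between the poles $-a_0$ and $b_0$. Write $\mathcal C$ as a small circle around $-a_0$ plus a contour independent of $\varepsilon$. The term with no variable on the circle is bounded, and it disappears because $\Gamma(a_0+b_0)\to\infty$. Terms with two or more variables on the circle vanish by (3.7).

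There remain $n+1$ equal terms with one variable at $-a_0$. The residue supplies a constant whose ratio to (B.5) tends to $1$. For each other variable $x_i$, the factors involving $a_0,b_0$ reduce to $\Gamma(b_0-x_i)/\Gamma(-a_0-x_i)$, which also tends to $1$. The limit is therefore the left side of (B.2) for $(a,b)$, with test function $f(Z-w)$. Every test function arises in this way, because at $\varepsilon=0$ the enlarged value of $g$ is $g+\langle\eta,w\rangle$.

On the right there is no pinch, and $\Gamma(z_i-a_0)\Gamma(\eta-b_0-z_i)\to1$. The enlarged $M$ divided by (B.5) tends to $M(a,b)$. This proves the claim.

**Step 5: all $d_j$ in $\mathbb Z\varpi_1+\mathbb Z\varpi_2$.** By regularity, each $d_j=i_1\varpi_1+i_2\varpi_2$ has one coefficient $\ge1$ and the other $\le0$. Conversely, such points are neither poles nor zeros. Put $\|d_j\|=|i_1|+|i_2|$. This number is preserved by the duality $d_j\to\eta-d_j$.

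We prove (B.2) for all ranks at once, by induction on $\sum_j(\|d_j\|-1)$. If this sum is zero, Step 3 applies. Otherwise let $\|d_1\|\ge2$. Passing to the dual parameters if necessary, we may assume that the positive coefficient of $d_1$, say that of $\varpi_\nu$, is at least $2$.

Apply Step 4 with $w=\varpi_\nu-b_1$. In the enlarged configuration

$$a_0+\big(b_1-(\varepsilon,0)\big)=\varpi_\nu,\qquad a_1+b_0=d_1-\varpi_\nu .$$

Neither of these points is a pole or a zero, and the other conditions on $w$ hold for generic $a$. After a permutation of the $b$'s, the sums of the enlarged configuration are $\varpi_\nu,\ d_1-\varpi_\nu,\ d_2,\dots,d_N$. The induction parameter has dropped by one, so (B.2) holds for it. Step 4 gives (B.2) for generic $a$, and continuity gives it for all regular $a$.

**Step 6: general parameters.** Consider the move $b_i\to b_i+\varpi_0$, $b_j\to b_j-\varpi_0$. By (B.1) it multiplies $\Gamma(b_i+x)\Gamma(b_j+x)$ by the sign $\chi(b_i-b_j+\varpi_0)$, whatever $x$ is. The left side of (B.2) acquires the $n$-th power of this sign and the right side its $(N+m)$-th power, and these agree. The number $g$ changes by the integer $\langle b_i-b_j+\varpi_0,\varpi_0\rangle$, so the set of test functions is unchanged.

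Hence (B.2) holds whenever $d_1,\dots,d_{N-1}$ lie in $\mathbb Z\varpi_0+\mathbb Z\varpi_1+\mathbb Z\varpi_2$, with $d_N$ fixed by balancing. This group contains $(r\omega_1,0)$, $(r\omega_2,0)$ and $(\omega_2,-1)$, so it is dense in $\mathbb R\times\mathbb Z$. By continuity, (B.2) holds for regular parameters with all $d_j\in\mathbb R\times\mathbb Z$. By analyticity it holds for all regular parameters.

Now suppose that both sides of (3.12) are admissible, and let $E(Z)$ be their difference. The contours in (B.2) can be taken to be level sets, and (B.2) becomes $\int f(Z)E(Z)\,dZ=0$.

For each class of $y$ modulo $r$ there is a test function supported on that class and nowhere zero on it, namely the exponential of a suitable quadratic polynomial in $u$. Its products with $e^{2\pi ju/\beta}$, $j\in\mathbb Z$, are again test functions. So all Fourier coefficients of $fE$ vanish, and $E=0$.

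Finally, for fixed discrete data both sides of (3.12) are holomorphic in $\omega_1,\omega_2,a,b,Z$ on the connected domain defined by admissibility. They agree for a dense set of positive $\omega_1,\omega_2$, and therefore throughout this domain. ∎

## References

1. V. P. Spiridonov, *Elliptic beta integrals and solvable models of statistical mechanics*, arXiv:1011.3798.
2. M. Yamazaki, *New integrable models from the gauge/YBE correspondence*, arXiv:1307.1128.
3. E. Catak, I. Gahramanov, M. Mullahasanoglu, *Hyperbolic and trigonometric hypergeometric solutions to the star-star equation*, arXiv:2107.06880.
4. M. Mullahasanoglu, N. Tas, *Lens partition functions and integrability properties*, arXiv:2112.15161.
5. V. V. Bazhanov, S. M. Sergeev, *Elliptic gamma-function and multi-spin solutions of the Yang–Baxter equation*, arXiv:1106.5874.
6. E. M. Rains, *Transformations of elliptic hypergeometric integrals*, Ann. of Math. 171 (2010) 169.
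7. V. V. Bazhanov, A. P. Kels, S. M. Sergeev, *Comment on star-star relations in statistical mechanics and elliptic gamma-function identities*, J. Phys. A 46 (2013) 152001.
8. A. P. Kels, M. Yamazaki, *Elliptic hypergeometric sum/integral transformations and supersymmetric lens index*, arXiv:1704.03159.
9. A. P. Kels, *Quasi-classical expansion of a hyperbolic solution to the star-star relation and multicomponent 5-point difference equations*, arXiv:2412.21096.
10. I. Gahramanov, S. Jafarzade, *Comments on the multi-spin solution to the Yang–Baxter equation and basic hypergeometric sum/integral identity*, arXiv:1710.09106.
11. T. Dimofte, *Complex Chern–Simons theory at level k via the 3d-3d correspondence*, arXiv:1409.0857.
12. G. A. Sarkissian, V. P. Spiridonov, *General modular quantum dilogarithm and beta integrals*, arXiv:1910.11747.
13. Ş. Çetin, I. Gahramanov, D. Sağlam, *An elliptic beta integral on $L(r,-1)\times S^1$ and its applications*, arXiv:2612.10671; see also *Pentagon identities on the lens space $L(r,-1)$*, arXiv:2612.05779.
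14. F. J. van de Bult, *Hyperbolic hypergeometric functions*, PhD thesis, University of Amsterdam, 2007.
15. C. Hwang, H.-C. Kim, J. Park, *Factorization of the 3d superconformal index*, arXiv:1211.6023.
16. C. Hwang, P. Yi, Y. Yoshida, *Fundamental vortices, wall-crossing, and particle-vortex duality*, arXiv:1703.00213.
17. Y. Kajihara, *Euler transformation formula for multiple basic hypergeometric series of type A and some applications*, Adv. Math. 187 (2004) 53. The formula is restated in arXiv:2105.01936, §2.1.
18. C. Closset, H. Kim, B. Willett, *Seifert fibering operators for 3d $\mathcal N=2$ theories*, arXiv:1807.02328.
19. R. J. Baxter, *Star-triangle and star-star relations in statistical mechanics*, Int. J. Mod. Phys. B 11 (1997) 27.
20. O. Aharony, *IR duality in $d=3$ $N=2$ supersymmetric $USp(2N_c)$ and $U(N_c)$ gauge theories*, arXiv:hep-th/9703215.
21. N. Seiberg, *Electric-magnetic duality in supersymmetric non-Abelian gauge theories*, arXiv:hep-th/9411149.
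22. S. N. M. Ruijsenaars, *First order analytic difference equations and integrable quantum systems*, J. Math. Phys. 38 (1997) 1069; E. M. Rains, *Limits of elliptic hypergeometric integrals*, Ramanujan J. 18 (2009) 257, §2.
23. A. Narukawa, *The modular properties and the integral representations of the multiple elliptic gamma functions*, Adv. Math. 189 (2004) 247.
24. R. Kashaev, *The Yang–Baxter relation and gauge invariance*, arXiv:1510.03043.
25. V. V. Bazhanov, R. M. Kashaev, V. V. Mangazeev, S. M. Sergeev, *Quantum dilogarithms and new integrable lattice models in three dimensions*, arXiv:2512.23338.
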